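\documentclass[11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}
\newtheorem{proposition}[theorem]{Proposition.}}

\def\proof{\noindent\textsl{Proof. }}
\def\qed{\nobreak\hfill$\square$\medbreak}
\def\ints{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\one{{\bf 1}}
\def\zero{{\bf 0}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\be{{\bf e}}

\title{Fast Uniform Mixing, Telescoping Products and Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chan's theorem that, for $k\geq 2$, four distance graphs of the
$(2^{k+2}-8)$-cube have instantaneous uniform mixing at time $\pi/2^k$.
The proof rests on one telescoping product. It applies to every odd distance, and it reaches
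the same mixing time in the $(2^{k+1}-4)$-cube.

We also recover Chan's examples of perfect state transfer, and her characterizations of the halved,
folded and folded halved cubes that have instantaneous uniform mixing or a complex Hadamard matrix
in their adjacency algebras.
\end{abstract}

\section{Introduction}

Let $A$ be the adjacency matrix of a graph $X$ on $v$ vertices.
The unitary matrices $e^{-itA}$, for real $t$, form the {\sl continuous-time quantum walk} on $X$.
The graph has {\sl instantaneous uniform mixing} at time $\tau$ if all entries of $e^{-i\tau A}$ have the same
absolute value. In that case $\sqrt{v}\,e^{-i\tau A}$ is a {\sl complex Hadamard matrix}: its rows are orthogonal
and its entries have absolute value one. It lies in the {\sl adjacency algebra} of $X$, the set of complex
polynomials in $A$.
For instance, the adjacency matrix $B$ of $K_2$ satisfies $B^2=I$, so
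\begin{equation}
\label{K2}
e^{-itB} = (\cos t) I - i(\sin t) B,
\end{equation}
and $K_2$ mixes uniformly at each odd multiple of $\pi/4$.

Moore and Russell \cite{MR} showed that every cube has instantaneous uniform mixing at time $\pi/4$, and
Best et al.\ \cite{Best} determined which folded cubes mix uniformly.
In \cite{Chan}, Chan proved that the mixing time of a graph can be arbitrarily small: for $k\geq 2$, the
distance-$r$ graph of the $(2^{k+2}-8)$-cube mixes uniformly at time $\pi/2^k$ when
\begin{equation*}
r \in \{2^{k+1}-7,\ 2^{k+1}-5,\ 2^{k+1}-3,\ 2^{k+1}-1\}.
\end{equation*}
She reduces the problem to a congruence for the eigenvalues, turns it into divisibility conditions on binomial
coefficients using two recurrences for Krawtchouk polynomials, and checks these conditions by counting carries
with Kummer's theorem. A further case analysis passes from distance $r$ to distance $n-r$ in the $n$-cube.
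Godsil and Zhan \cite{GZ} found analogues over alphabets of size three and four.
They read the divisibility conditions off an expansion of the Krawtchouk polynomials, and then also count carries.
Bent functions give other graphs with small mixing times \cite{Bent}.

In this paper, we prove Chan's theorem without recurrences, carries or the passage from $r$ to $n-r$.
We aim at her congruence (Lemma~3.2 of \cite{Chan}) and, like Godsil and Zhan, we use the expansion term by term.
The new step is to divide each coefficient by the linear one. The only denominators that arise are the numbers
$\binom{n-1}{j}$, which do not depend on $r$, and the power of two in these is given by a telescoping product.
All odd distances are thus handled at once, and the dimension of the cube can be halved.
The whole proof is in Section~\ref{Sec_Cubes}, which does not use Section~\ref{Sec_Nec}.

In Section~\ref{Sec_PST}, the same product gives Chan's examples of perfect state transfer.
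In the last three sections, we reprove her results on halved and folded cubes.
There a single inner product, computed in Section~\ref{Sec_Nec}, replaces her estimates for sums of eigenvalues.

The vertices of the $n$-cube are the words in $\ints_2^n$. We write $|\bx|$ for the weight of a word,
$\one$ for the word of weight $n$, and $\cE$ for the group of words of even weight.
The graph $X_r$ joins $\bx$ and $\by$ when $|\bx+\by|=r$, and $A_r$ is its adjacency matrix.
The exponent of $2$ in a non-zero rational number $a$ is denoted by $\nu(a)$.

\section{A Condition on the Entries}
\label{Sec_Nec}

Let $n\geq 3$. Restricting $X_2$ to $\cE$ gives the {\sl halved $n$-cube}.
To {\sl fold} a graph, we identify each word $\bx$ with $\bx+\one$ and merge parallel edges.
Folding $X_1$ gives the {\sl folded $n$-cube} and, for even $n$, folding the halved $n$-cube gives the
{\sl folded halved $n$-cube}.

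The vertices of each of these three graphs are represented by the words of a group $G$, which is $\ints_2^n$ or $\cE$.
Translations by $G$ and permutations of the coordinates are automorphisms.
Hence a matrix $W$ in the adjacency algebra has entries of the form
\begin{equation*}
W_{\bx,\by} = t_{|\bx+\by|}, \qquad \text{for $\bx,\by\in G$},
\end{equation*}
where $t_w=t_{n-w}$ if the graph is folded.

The next argument is adapted from the theory of symmetric bent functions;
see Savick\'y \cite{Sav}, and \cite{MMPS} for symmetric generalized bent functions.

\begin{proposition}
\label{Prop_Nec}
If $W$ is a complex Hadamard matrix, then $t_{w+2}=-t_w$ whenever $w\leq n-2$ is the weight of a word in $G$.
\end{proposition}
\proof
Let $\be=(1,1,0,\ldots,0)$. As $n\geq 3$, the words $\zero$ and $\be$ index different rows of $W$, so
\begin{equation*}
\sum_{\bx\in G} t_{|\bx|}\,\overline{t_{|\bx+\be|}} = 0.
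\end{equation*}
The homomorphism $\bx\mapsto x_1+x_2$ is non-zero on $G$, so half of the words in $G$ have $x_1\neq x_2$.
For these words $|\bx+\be|=|\bx|$, and each contributes $1$ to the sum.
The other terms have absolute value one, so they all equal $-1$.
Now choose $\bx$ of weight $w$ with $x_1=x_2=0$.
\qed

\section{Distance Graphs of the Cubes}
\label{Sec_Cubes}

We first recall the eigenvalues of $A_r$. Comparing entries shows that
\begin{equation*}
\sum_{r=0}^n z^rA_r = (I+zB)^{\otimes n}.
\end{equation*}
The Kronecker products of $n$ vectors from $\{(1,1)^T,(1,-1)^T\}$ form a basis of eigenvectors of this matrix.
If $s$ of the factors are $(1,-1)^T$, then writing $1-z=(1+z)-2z$ gives the eigenvalue as
\begin{equation*}
(1+z)^{n-s}(1-z)^s = \sum_{h=0}^s \binom{s}{h}(-2z)^h(1+z)^{n-h}.
\end{equation*}
The corresponding eigenvalue of $A_r$ is the coefficient of $z^r$, namely
\begin{equation}
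\label{Eig}
p_r(s) = \sum_{h=0}^r c_h\binom{s}{h},
\qquad \text{where } c_h=(-2)^h\binom{n-h}{r-h}.
\end{equation}
In particular $p_1(s)=n-2s$, and
\begin{equation}
\label{Cube}
e^{-itA_1} = \left(e^{-itB}\right)^{\otimes n}
\end{equation}
because the two sides agree on our basis.
By Equation~(\ref{K2}), the $n$-cube mixes uniformly at each odd multiple of $\pi/4$.

In this section and the next, we take
\begin{equation*}
n=2^m-d, \qquad \text{where $d$ is a power of two and $4\leq d<2^m$.}
\end{equation*}

\begin{lemma}
\label{Lem_Tel}
For $j=0,\ldots,n-1$, we have $\nu\binom{n-1}{j} = \nu\left(\lfloor j/d\rfloor+1\right)$.
\end{lemma}
\proof
For $0<l<n$, the positive integers $n-l$ and $l+d$ add up to $2^m$, so $\nu(n-l)=\nu(l+d)$. Thus
\begin{equation*}
\nu\binom{n-1}{j} = \nu\left(\prod_{l=1}^j \frac{n-l}{l}\right) = \nu\left(\prod_{l=1}^j \frac{l+d}{l}\right).
\end{equation*}
If $d$ does not divide $l$, then $\nu(l+d)=\nu(l)$ and we may drop that factor.
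With $u=\lfloor j/d\rfloor$, what remains is $\frac21\cdot\frac32\cdots\frac{u+1}{u}=u+1$.
\qed

Let $b_r=\binom{n-1}{r-1}$. We show that, at the right moment, the walk on $X_r$ agrees up to a phase with the walk on the cube
run $b_r$ times as fast.

\begin{theorem}
\label{Thm_Main}
Let $r$ be odd with $1\leq r<n$. Set $k=2+\nu(\lceil r/d\rceil)$ and $\tau=\pi/2^k$.
Then $b_r\tau$ is an odd multiple of $\pi/4$, and
\begin{equation}
\label{Speed}
e^{-i\tau A_r} = e^{i\beta}\, e^{-ib_r\tau A_1}
\end{equation}
for some real $\beta$. Hence $X_r$ has instantaneous uniform mixing at time $\pi/2^k$.
\end{theorem}
\proof
Lemma~\ref{Lem_Tel} with $j=r-1$ gives $\nu(b_r)=k-2$, which is the first claim.
In Equation~(\ref{Eig}) we have $c_1=-2b_r$, so $\nu(c_1)=k-1$. Cancelling factorials, we get
\begin{equation*}
\frac{c_{j+1}}{c_1} = (-2)^j\,\binom{r-1}{j}\bigg/\binom{n-1}{j},
\qquad \text{for $j=1,\ldots,r-1$.}
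\end{equation*}
The exponent of $2$ in this ratio is at least two.
For $j=1$, this holds because $r-1$ is even and $n-1$ is odd.
For $j\geq 2$, it holds because Lemma~\ref{Lem_Tel} and the inequality $\nu(u+1)\leq u$ give
\begin{equation*}
\nu\binom{n-1}{j} \leq \lfloor j/4\rfloor \leq j-2.
\end{equation*}
So $2^{k+1}$ divides $c_2,\ldots,c_r$, and for every $s$,
\begin{equation*}
p_r(s) \equiv c_0-2b_rs = (c_0-nb_r)+b_r\,p_1(s) \pmod{2^{k+1}}.
\end{equation*}
Since $2^{k+1}\tau=2\pi$, Equation~(\ref{Speed}) holds with $\beta=(nb_r-c_0)\tau$.
\qed

Chan's theorem (Theorem~3.8 of \cite{Chan}) follows by taking $d=8$.

\begin{corollary}
\label{Cor_Chan}
Let $k\geq 2$ and $r\in\{2^{k+1}-7,\,2^{k+1}-5,\,2^{k+1}-3,\,2^{k+1}-1\}$.
The distance graph $X_r$ of the $(2^{k+2}-8)$-cube has instantaneous uniform mixing at time $\pi/2^k$.
\end{corollary}
\proof
Each of these $r$ is odd, lies between $0$ and $2^{k+2}-8$, and has $\lceil r/8\rceil=2^{k-2}$.
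\qed

Taking $d=4$ instead, we find that the distance graphs $X_{2^k-3}$ and $X_{2^k-1}$ of the $(2^{k+1}-4)$-cube
also mix uniformly at time $\pi/2^k$, for every $k\geq 2$.

\section{Perfect State Transfer}
\label{Sec_PST}

A graph with adjacency matrix $A$ has {\sl perfect state transfer} at time $\tau$ if some off-diagonal entry of
$e^{-i\tau A}$ has absolute value one.
By Equations~(\ref{K2}) and (\ref{Cube}), the $n$-cube has perfect state transfer between $\bx$ and $\bx+\one$ at each odd
multiple of $\pi/2$.

\begin{proposition}
\label{Prop_PST}
Let $r$ and $r'$ be odd with $1\leq r<r'<n$, and suppose no multiple of $d/2$ lies between them.
Then $X_r\cup X_{r'}$ has perfect state transfer at time $\tau=\pi/2^k$, where $k=2+\nu(\lceil r/d\rceil)$.
\end{proposition}
\proof
We have $\lceil r/d\rceil=\lceil r'/d\rceil$, so Theorem~\ref{Thm_Main} applies to $r$ and $r'$ with the same $\tau$.
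As $A_r$ and $A_{r'}$ commute, $e^{-i\tau(A_r+A_{r'})}$ equals $e^{-i(b_r+b_{r'})\tau A_1}$ up to a phase.
Thus we want $(b_r+b_{r'})\tau$ to be an odd multiple of $\pi/2$. This holds if the odd integers $b_r/2^{k-2}$ and
$b_{r'}/2^{k-2}$ are congruent modulo $4$. Their ratio is
\begin{equation*}
\frac{b_{r'}}{b_r} = \prod_{l=r}^{r'-1}\frac{n-l}{l}.
\end{equation*}
Here $\nu(l)\leq\nu(d)-2=\nu(n)-2$ for each $l$. After we cancel $2^{\nu(l)}$, each factor has an odd numerator and an odd denominator
whose sum is divisible by $4$.
The number of factors is even, so the product is $P/Q$ for odd integers $P\equiv Q \pmod 4$, as required.
\qed

With $d=8$ and $k\geq2$, the graphs $X_{2^{k+1}-7}\cup X_{2^{k+1}-5}$ and $X_{2^{k+1}-3}\cup X_{2^{k+1}-1}$ on the
$(2^{k+2}-8)$-cube have perfect state transfer at time $\pi/2^k$.
With $n=d$, the graph $X_r\cup X_{r'}$ has perfect state transfer at time $\pi/4$ for any distinct odd $r$ and $r'$ on the same side
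of $n/2$. These are Propositions~4.3 and 4.2 of \cite{Chan}.

\section{Halved Cubes}

From now on, $n\geq 3$ is arbitrary. Let $U=e^{-i\pi A_1/4}$, and let $C=\cos(\pi A_1/4)$ be its real part.
Equations~(\ref{K2}) and (\ref{Cube}) give
\begin{equation}
\label{UC}
U = 2^{-n/2}\sum_{w=0}^n (-i)^wA_w
\qquad\text{and}\qquad
C = 2^{-n/2}\sum_{w\ \mathrm{even}} (-1)^{w/2}A_w.
\end{equation}
Counting walks of length two, we also have
\begin{equation}
\label{Square}
A_1^2=nI+2A_2.
\end{equation}

\begin{theorem}
If $n$ is odd, the halved $n$-cube has instantaneous uniform mixing at time $\pi/4$.
If $n$ is even, there is no complex Hadamard matrix in its adjacency algebra.
\end{theorem}
\proof
Let $n$ be odd. Every eigenvalue $\lambda$ of $A_1$ is odd, and
\begin{equation*}
e^{-i\pi(\lambda^2-1)/8} = \sqrt2\cos(\pi\lambda/4),
\end{equation*}
since both sides are $1$ for $\lambda\equiv\pm1 \pmod 8$ and $-1$ for $\lambda\equiv\pm3 \pmod 8$.
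By Equation~(\ref{Square}),
\begin{equation*}
e^{-i\pi A_2/4} = e^{i\pi(n-1)/8}\sqrt2\,C.
\end{equation*}
The halved cube is a component of $X_2$, so its transition matrix is the block of this matrix indexed by $\cE$.
By Equation~(\ref{UC}), all entries of that block have the same absolute value.

Let $n$ be even, and suppose $W$ is a complex Hadamard matrix in the adjacency algebra.
Proposition~\ref{Prop_Nec} gives $t_w=(-1)^{w/2}t_0$ for even $w$, so $t_{n-w}=(-1)^{n/2}t_w$.
Then rows $\zero$ and $\one$ of $W$ are proportional, a contradiction.
\qed

\section{Folded Cubes}

The vectors that are constant on each pair $\{\bx,\bx+\one\}$ are those fixed by $A_n=B^{\otimes n}$.
They form the span of the eigenvectors from Section~\ref{Sec_Cubes} with $s$ even.
For $M=\sum_w t_wA_w$, let $\widetilde M$ be the restriction of $M$ to this subspace, written in the basis of
characteristic vectors of the pairs. Then
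\begin{equation}
\label{Fold}
\widetilde M_{\bx,\by} = t_w+t_{n-w}, \qquad \text{where $w=|\bx+\by|$.}
\end{equation}
Restriction respects sums, products and exponentials, and $\widetilde A_1$ is the adjacency matrix of the folded $n$-cube.
This is the usual way to compute a walk on a quotient; see Section~3 of \cite{GZ}, which follows work of Mullin.
The first half of the next theorem is due to Best et al.\ \cite{Best}.

\begin{theorem}
If $n$ is odd, the folded $n$-cube has instantaneous uniform mixing at time $\pi/4$.
If $n$ is even, there is no complex Hadamard matrix in its adjacency algebra.
\end{theorem}
\proof
The transition matrix at time $\pi/4$ is $\widetilde U$, whose entries are
\begin{equation*}
2^{-n/2}\left[(-i)^w+(-i)^{n-w}\right].
\end{equation*}
For odd $n$, one summand is $\pm1$ and the other is $\pm i$, so all entries have the same absolute value.

For $n=2m$, every matrix in the adjacency algebra has $t_{m+1}=t_{m-1}$.
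By Proposition~\ref{Prop_Nec}, none of them is a complex Hadamard matrix.
\qed

\section{Folded Halved Cubes}

\begin{theorem}
Let $m\geq 2$. If $m$ is even, the folded halved $2m$-cube has instantaneous uniform mixing.
If $m$ is odd, there is no complex Hadamard matrix in its adjacency algebra.
\end{theorem}
\proof
Let $n=2m$ with $m$ even. Each eigenvalue $\lambda=n-2s$ of $\widetilde A_1$ has $s$ even, so it is divisible by $4$ and
\begin{equation*}
e^{-i\pi\lambda^2/16} = (-1)^{\lambda/4} = \cos(\pi\lambda/4).
\end{equation*}
By Equation~(\ref{Square}),
\begin{equation*}
e^{-i\pi\widetilde A_2/8} = e^{i\pi n/16}\,\widetilde C.
\end{equation*}
Both $\widetilde A_2$ and $\widetilde C$ are block diagonal, with one block indexed by the pairs in $\cE$.
By Equations~(\ref{UC}) and (\ref{Fold}), this block of $\widetilde C$ has entries $\pm2^{1-m}$.
The same block of $\widetilde A_2$ is the adjacency matrix of the folded halved cube when $m\geq4$, and twice that matrix when $m=2$.
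So uniform mixing occurs at time $\pi/8$ in the first case and $\pi/4$ in the second.

If $m$ is odd, then $m-1$ is the weight of a word in $\cE$, and every matrix in the adjacency algebra has $t_{m+1}=t_{m-1}$.
Again Proposition~\ref{Prop_Nec} rules out a complex Hadamard matrix.
\qed

Since uniform mixing produces a complex Hadamard matrix, the parity condition in each of the last three theorems
is necessary and sufficient for both properties.

\end{document}
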